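# The Galois group of chaotic chains of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the Galois group of the iterates of a ring of coupled Chebyshev maps, taken over the field of the final values. The result covers every order $N\ge2$, every length $L\ge3$, every number of iterations, and all real couplings outside an explicit finite set. For $N=2$ and for odd $N$ the group is a full iterated wreath product. For even $N\ge4$ exactly one further family of relations appears. The list of exceptional couplings is sharp.

## 1 Introduction

Coupled map lattices [1, 2] are standard models of spatio-temporal chaos. Those built from Chebyshev maps $T_N$ have been studied in connection with stochastic quantisation [3], and their observables depend on the coupling in an intricate way [4]. We consider the chaotic chain

$$\Phi^i_{n+1}=\alpha\,T_N(\Phi^i_n)+\beta\left(T_N(\Phi^{i-1}_n)+T_N(\Phi^{i+1}_n)\right),\qquad i\in\mathbb Z/L\mathbb Z, \tag{1}$$

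with $N\ge2$, $L\ge3$ and real $\alpha,\beta$. The choice $\alpha=1$, $\beta=a/2$ is the one of Ref. [5], and $\alpha=1-a$, $\beta=a/2$ is the diffusive coupling of Ref. [3].

Groote [5] proposed to attach a Galois group to such a chain. He listed relations among the zeros of the uncoupled iterates for $N=2$ and $n\le4$. From the disappearance of real zeros he argued heuristically that the group decays in a cascade as the coupling grows. A precise definition for $a\ne0$, higher orders and the limit $n\to\infty$ were left open.

As a function of all $L$ initial values, the $n$th iterate of Eq. (1) is a polynomial map. Its fibres therefore have Galois groups in the classical sense. We compute the group of the generic fibre, which is level $n$ of the iterated monodromy group [6]. It contains the group of every unramified fibre, and so it does not depend on a choice of final values.

In one variable, groups of this kind go back to Odoni [7]. Pink [8] treated quadratic polynomials, and Juul, Kurlberg, Madhu and Tucker [9] gave a criterion for a full wreath product in terms of critical orbits. In several variables, Bowman [10] identified the groups of Chebyshev-like maps, such as the uncoupled chain, as affine Weyl groups. Zhang [11] recently described the monodromy orbits on pairs of preimages for general endomorphisms of projective space, under hypotheses which exclude polynomial maps like (1). For $N=2$ the chain belongs to a family whose critical heights were studied by Ingram [12]. We know of no earlier determination of the group for a coupled chain.

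Our passage from ramification to the group follows Refs. [7, 9]. The new and main step is to prove, for each individual coupling, that the forward images of the critical hyperplanes have no unexpected coincidences at any time.

In Sec. 2 we construct the relations and the group $W_n$ which preserves them. In Sec. 3 we prove that $W_n$ is the Galois group for all $n$ precisely when the coupling is not exceptional, and we extend this to other networks. Consequences are collected in the Conclusions.

## 2 Rational relations for arbitrary $N$

Put $x=2\Phi$, and let $T$ be the monic polynomial with $T(w+w^{-1})=w^N+w^{-N}$. Its critical values lie in $\{\pm2\}$. Eq. (1) becomes

$$F(x)=A\,\bigl(T(x_1),\dots,T(x_L)\bigr)^{\top},\qquad A_{ii}=\alpha,\quad A_{i,i\pm1}=\beta, \tag{2}$$

with all other entries of $A$ zero. We assume throughout that $A$ is invertible, so that $F$ extends to a finite endomorphism of $\mathbb P^L$. We write $B=A^{-1}$ and denote its rows by $b_1,\dots,b_L$.

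Let $\mathbb K\subset\mathbb C$ be any field containing $\alpha$, $\beta$ and $\cos(\pi/N)$. For rational couplings and $N=2,3$ one may take $\mathbb K=\mathbb Q$. For a vector $t$ of $L$ indeterminates, let $X_n$ be the set of the $N^{Ln}$ zeros of $F^n(x)-t$. The *Galois group of the chain* is

$$G_n=\operatorname{Gal}\bigl(\mathbb K(X_n)/\mathbb K(t)\bigr).$$

### 2.1 Polygons

The sets $X_n$ are the levels of a rooted tree. The children of $y\in X_m$ form the product $P_1(y)\times\dots\times P_L(y)$, where $P_i(y)$ is the set of roots of $T(X)=b_iy$. With $b_iy=w^N+w^{-N}$ and $\rho=e^{2\pi\mathrm i/N}$,

$$P_i(y)=\{\rho^rw+\rho^{-r}w^{-1}: r\in\mathbb Z/N\mathbb Z\}.$$

This set is an $N$-gon, in which $u$ and $v$ are adjacent exactly if

$$u^2+v^2-2uv\cos\varphi=4\sin^2\varphi \tag{3}$$

with $\varphi=2\pi/N$.

If $N$ is even and $m\ge1$, then $-y$ also lies in $X_m$, and $P_i(-y)$ is obtained by replacing $w$ with $e^{\pi\mathrm i/N}w$. The two sets then interlace to a $2N$-gon, with adjacency given by Eq. (3) for $\varphi=\pi/N$. In this case we count $P_i(y)\cup P_i(-y)$ as a single polygon.

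For $m\ge1$ the vertices of a polygon generate the field $\mathbb C(y,w)$ over $\mathbb C(y)$. Its Galois group is the dihedral group $D_N$ of order $2N$, acting by $w\mapsto\rho^sw^{\pm1}$. For even $N$ this is the group of symmetries of the $2N$-gon which preserve both halves.

### 2.2 The group $W_n$

Let $W_n$ consist of the automorphisms $g$ of the tree, truncated at level $n$, which act on the children of each $y$ by a product of bijections $P_i(y)\to P_i(gy)$ preserving all the adjacencies just described. For even $N$, negation is the antipodal map of $P_i(y)$. Hence $g(-y)=-g(y)$, and the condition on $2N$-gons makes sense. Since Eq. (3) has coefficients in $\mathbb K$, we have $G_n\subset W_n$.

The group $W_1$ is $D_N^L$ for $N\ge3$ and $\mathbb Z_2^L$ for $N=2$. For $m\ge1$ the restriction $W_{m+1}\to W_m$ is onto, and its kernel has one factor $D_N$ per polygon:

$$\ker(W_{m+1}\to W_m)\cong\begin{cases}D_N^{\,LN^{Lm}}&N\text{ odd},\\[2pt] D_N^{\,LN^{Lm}/2}&N\text{ even}.\end{cases}$$

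For odd $N$, $W_n$ is thus the $n$-fold iterated wreath product of $D_N^L$. For $N=2$ the $4$-gons impose no condition, and $W_n$ is the $n$-fold iterated wreath product of $\mathbb Z_2^L$, of order

$$|W_n|=2^{L(2^{Ln}-1)/(2^L-1)}.$$

For even $N\ge4$, each kernel has half as many factors as in the wreath product.

### 2.3 The coupling matrix

Call the chain *admissible* if $B$ has no zero entry and, in case $N$ is even, $\alpha\ne0$. In particular $\beta\neq0$. Write $\alpha=-2\beta\cos\theta$ with $\theta\in\mathbb C$. The eigenvalues of $A$ show that it is singular exactly if $\cos\theta=\cos(2\pi s/L)$ for an integer $s$.

**Lemma 1.** *If $\beta\ne0$ and $A$ is invertible, then $B$ has a zero entry if and only if*

$$\cos\theta=\cos(p\pi/r),\qquad p\text{ odd},\quad 0<p<r\le L,\quad r\equiv L \pmod 2. \tag{4}$$

*Proof.* The matrix $B$ is a symmetric circulant. Its entries $\gamma_j=B_{i,i+j}$ satisfy $\gamma_j=\gamma_{L-j}$ and $\gamma_{j-1}+\gamma_{j+1}=2\gamma_j\cos\theta$ for $0<j<L$. Starting from the middle index, these conditions determine $\gamma$ up to a factor. If $L$ is odd and $\cos\theta=-1$, then $\gamma_j\propto(-1)^j(L-2j)$, which never vanishes. In all other cases $\gamma_j\propto\cos((L-2j)\theta/2)$, and Eq. (4) follows with $r=|L-2j|$. ∎

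A *sign matrix* is a diagonal matrix with entries $\pm1$.

**Lemma 2.** *Suppose that $B$ has no zero entry and $\alpha\ne0$. Let $\sigma$ be a non-scalar sign matrix, and write $b_j\sigma=\sum_k\Gamma_{jk}b_k$. Every row of $\Gamma$ has at least two nonzero entries. If some row has only two, then $L\ge5$ and one of $\pm\sigma$ reverses the sign at a single site.*

*Proof.* We have $\Gamma=B\sigma A$. Let $S$ be the set of $k$ for which $\sigma_{k-1},\sigma_k,\sigma_{k+1}$ are not all equal. For $k\in S$, let $l$ be the site among these three which carries the minority sign. Then

$$\Gamma_{jk}=\pm(\delta_{jk}-2B_{jl}A_{lk}),$$

which is nonzero for $k\ne j$. The set $S$ consists of the endpoints of the edges across which $\sigma$ changes sign. So $|S|\ge3$, with equality only if one of $\pm\sigma$ reverses a single site $p$.

A row $j$ with only two nonzero entries therefore requires this case, together with $j\in\{p-1,p,p+1\}$ and $2B_{jp}A_{pj}=1$. Since $\alpha\gamma_0+2\beta\gamma_1=1$ and $\alpha\gamma_0\ne0$, we must have $j=p$, and then $\alpha\gamma_0=2\beta\gamma_1$.

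For $L=3$ one has $\gamma_0:\gamma_1=(\alpha+\beta):(-\beta)$, giving $\alpha^2+\alpha\beta+2\beta^2=0$. For $L=4$ one has $\gamma_0:\gamma_1=(\alpha^2-2\beta^2):(-\alpha\beta)$, giving $\alpha^3=0$. Both are impossible. ∎

Let $\zeta$ be a non-scalar diagonal matrix with $\zeta^N=1$. For an admissible chain,

$$b_j\zeta\ \text{ is not proportional to }\ b_k\quad\text{for any } j,k. \tag{5}$$

Indeed, the rows are real and have no zero entry, so proportionality would make $\zeta$ a multiple of a non-scalar sign matrix. Then $N$ is even, and Lemma 2 is contradicted.

## 3 Galois group of the chaotic chain

**Theorem 1.** *Let $N\ge2$, $L\ge3$, and let $\alpha,\beta$ be real with $A$ invertible. The following are equivalent:*

*(a) $G_n=W_n$ for all $n\geq1$;*

*(b) $G_2=W_2$;*

*(c) the chain is admissible, that is, $\beta\ne0$, Eq. (4) does not hold, and $\alpha\neq0$ if $N$ is even.*

Clearly (a) implies (b). If (c) fails, we exhibit two different polygons over $X_1$ which consist of the same field elements. The group $W_2$ can move one while fixing the other, whereas a field automorphism cannot, so (b) fails.

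* If $B_{ij}=0$, take $y,y'\in X_1$ which differ only at site $j$. Then $y'\ne\pm y$ and $P_i(y)=P_i(y')$.
* If $N$ is even, $\alpha=0$ and $B$ has no zero entry, the recurrence in Lemma 1 shows that $L$ is odd and all $|\gamma_j|$ agree. Hence $b_2=b_1\sigma$ for a sign matrix $\sigma$, and $P_2(\sigma y)=P_1(y)$.

It remains to prove that (c) implies (a), so assume that the chain is admissible. Enlarging $\mathbb K$ can only shrink $G_n$, so we take $\mathbb K=\mathbb C$. The critical values of $F$ lie on the hyperplanes

$$H_{i,c}=\{x: b_ix=c\},\qquad c=\pm2.$$

Below, "general" means outside a proper Zariski closed subset.

**Proposition (separation).** *Let $m\ge1$, and let $x$ be a general point of $H_{i,c}$. If $x'\in H_{j,c'}$ and $F^m(x')=F^m(x)$, then $j=i$, and either $x'=x$, or $N$ is even and $x'=-x$.*

### 3.1 From separation to the Galois group

The elements $b_1t,\dots,b_Lt$ are algebraically independent, so $G_1=W_1$. Put $K_n=\mathbb C(X_n)$. By induction it suffices to show that, for $n\ge1$, the group $\operatorname{Gal}(K_{n+1}/K_n)$ contains the factor $D_N$ of every polygon. Fix the polygon containing $P_i(y)$, where $y\in X_n$.

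Since $-H_{i,c}$ is disjoint from $H_{i,c}$, the Proposition shows that $F^n$ is birational on $H_{i,c}$. Thus $F^n(H_{i,c})$ has degree $N^{n(L-1)}$. The branch locus of $F^n$ lies in the union of the $F^m(H_{j,c'})$ with $m<n$, all of which have smaller degree. Hence $F^n$ is étale over the generic point of $F^n(H_{i,c})$.

Let $\mathfrak p$ be a prime of the integral closure of $\mathbb C[y]$ in $K_n$ lying above $(b_iy-c)$. By the last paragraph, $\mathfrak p$ is unramified over $\mathbb C(y)$, and reduction modulo $\mathfrak p$ is injective on $X_n$.

Suppose that $b_jy'-c'\in\mathfrak p$ for some $y'\in X_n$. The reduction of $y$ is the generic point of $H_{i,c}$. The reduction of $y'$ lies on $H_{j,c'}$ and has the same image under $F^n$. By the Proposition, $j=i$ and $y'=y$, or $j=i$, $N$ is even and $y'=-y$. For all other polygons the discriminants of $T(X)-b_jy'$ are therefore units at $\mathfrak p$.

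Let $K'$ be generated over $K_n$ by all the other polygons. We have shown that $K'/\mathbb C(y)$ is unramified above both divisors $b_iy=\pm2$. The chosen polygon generates $M=\mathbb C(y,w)$, whose group $D_N$ is generated by the involutions $w\mapsto\rho^s/w$. Each of these fixes a divisor $w=w_0$ with $w_0^2=\rho^s$, so it is an inertia element above $b_iy=2$ or $b_iy=-2$. Consequently $M\cap K'=\mathbb C(y)$, and $\operatorname{Gal}(K_{n+1}/K')=D_N$, as required.

### 3.2 The leading part of the map

To prove the Proposition we work near infinity. Put

$$E(u)=A(u_1^N,\dots,u_L^N)^\top,\qquad \ell_i=\{u:b_iu=0\},$$

and let $E^m_k$ be the $k$th coordinate of the $m$th iterate of $E$. As $T$ has no term of degree $N-1$, induction on $m$ gives

$$F_s(u):=s^{N^m}F^m(u/s)=E^m(u)+O(s^2), \tag{6}$$

where $F_s(u)$ is polynomial in $s$ and $u$. We also have

$$b_kE^m=(E^{m-1}_k)^N,\qquad \det dE^m=\text{const}\cdot\prod_{r<m}\prod_k(E^r_k)^{N-1}. \tag{7}$$

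Two standard facts will be used repeatedly.

* **Dimension.** Finite maps preserve dimension. In particular, let $h:\mathbb C^{L-1}\to\mathbb C^L$ be finite and $\pi$ an irreducible polynomial. Then the linear forms $\lambda$ with $\pi\mid\lambda(h)$ form a space of dimension at most two.
* **Lifting.** Two finite birational maps from $\mathbb P^d$ onto the same variety are both its normalisation. They therefore differ by a unique projective linear map.

A map is called *generically injective* on a disjoint union of varieties if it is birational onto its image on each of them and the images are distinct.

### 3.3 Separation for $N\ge3$

The following lemma adapts Cartan's Wronskian argument; see Ref. [13] for second main theorems for maps of maximal rank.

**Lemma 3.** *Let $N\ge3$. Let $h=(h_1,\dots,h_L)$ be linearly independent forms of degree $Ne$ in $L-1$ variables, with no common zero except the origin. If $\lambda_1,\dots,\lambda_q$ are pairwise non-proportional linear forms and each $\lambda_r(h)$ is an $N$th power, then $q(N-2)<LN$.*

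*Proof.* Dehomogenise in general coordinates, so that every $\lambda_r(h)$ keeps its degree $Ne$. The map $\mathbb P^{L-2}\to\mathbb P^{L-1}$ given by $h$ is finite. Hence $h,\partial_1h,\dots,\partial_{L-2}h$ span a hyperplane over the field of rational functions. Let $\xi$ be its equation, with one coefficient normalised to $1$.

If all second derivatives of $h$ lay in this hyperplane, each $\partial_\mu\xi$ would vanish on it and so be zero. Then $\xi$ would be a constant relation among the $h_k$. Thus for some $\mu,\nu$,

$$\mathcal W=\det(h,\partial_1h,\dots,\partial_{L-2}h,\partial_\mu\partial_\nu h)\ne0,\qquad \deg\mathcal W<LNe.$$

Any three of the $\lambda_r$ are independent. Otherwise we would obtain a polynomial solution of Fermat's equation of exponent $N\geq3$. Its terms must be proportional, contradicting the independence of the $h_k$.

An irreducible $\pi$ therefore divides at most two of the $\lambda_r(h)$, each with a multiplicity $v_r\ge N$. Extend the corresponding $\lambda_r$ to a basis. In this basis their rows of the determinant are divisible by $\pi^{v_r-2}$, and $v_r-2\ge(1-2/N)v_r$. Summing over $\pi$ gives $\deg\mathcal W\ge q(N-2)e$. ∎

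**Lemma 4.** *For $N\ge3$ and all $m\ge0$, the map $E^m$ is generically injective on $\bigsqcup_i\mathbb P(\ell_i)$.*

*Proof.* This is clear for $m=0$. Assume it for $m$, and put $V_i=E^m(\mathbb P(\ell_i))$. If it fails for $m+1$, then $\zeta V_i=V_j$ for some $i,j$ and some non-scalar diagonal $\zeta$ with $\zeta^N=1$. For $m=0$ this contradicts Eq. (5).

Let $m\ge1$ and $h=E^m|_{\ell_i}$. The components of $h$ are linearly independent, because $V_i$ has degree $N^{m(L-2)}>1$. By lifting, $\zeta h=E^m\circ\tau$ for a linear isomorphism $\tau:\ell_i\to\ell_j$. By Eq. (7), the $2L$ forms $b_k$ and $b_k\zeta$ all give $N$th powers when applied to $h$. They are pairwise non-proportional by Eq. (5). For $N\ge4$ this contradicts Lemma 3.

For $N=3$ we use that $V_i$ and $V_j$ are defined over $\mathbb R$. Complex conjugation gives $\zeta^2V_i=V_j$ as well. Lemma 3 is now contradicted by the $3L$ forms $b_k$, $b_k\zeta$, $b_k\zeta^2$. ∎

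*Proof of the Proposition for $N\ge3$.* No $E^r_k$ vanishes identically on $\ell_i$. For $r=0$ this holds as $B$ has no zero entry, and for $r\ge1$ it holds as $E^r(\mathbb P(\ell_i))$ has degree greater than one. By Eq. (7) we can fix $u\in\ell_i$ such that $dE^m(u)$ is invertible and the injectivity of Lemma 4 holds at $[u]$.

Suppose that the Proposition fails for $H_{i,c}$ and $H_{j,c'}$. The points $x$ having a forbidden partner $x'$ form a constructible set, which then contains a dense open subset of $H_{i,c}$. Choose such pairs $x_\nu,x_\nu'$ and numbers $s_\nu\to0$ with $u_\nu=s_\nu x_\nu\to u$. Put $u'_\nu=s_\nu x'_\nu$, so that $F_{s_\nu}(u'_\nu)=F_{s_\nu}(u_\nu)$.

Since $E^m$ vanishes only at the origin, the $u'_\nu$ are bounded. Along a subsequence they converge to some $u'\in\ell_j$ with $E^m(u')=E^m(u)$. Lemma 4 gives $j=i$ and $u'=\omega u$ with $\omega^{N^m}=1$.

By Eq. (6), $E^m(\omega^{-1}u'_\nu)-E^m(u_\nu)=O(s_\nu^2)$. Invertibility of $dE^m(u)$ yields $u'_\nu-\omega u_\nu=O(s_\nu^2)$. Applying $b_i$, we find $(c'-\omega c)s_\nu=O(s_\nu^2)$. Thus $\omega=c'/c=\pm1$, and $\omega=-1$ requires $N$ to be even.

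In either case $F_{s_\nu}(\omega u'_\nu)=F_{s_\nu}(u_\nu)$. For small $s$, the map $F_s$ is injective on a fixed neighbourhood of $u$. Hence $x'_\nu=\omega x_\nu$ for large $\nu$, so the partner was not forbidden. ∎

### 3.4 Separation for $N=2$

For $N=2$ the Wronskian gives no information, and we use the Jacobian instead.

**Lemma 5.** *For $N=2$, no $E^r_k$ vanishes identically on $\ell_i$.*

*Proof.* Suppose that it does. Take a real $u\in\ell_i$ with $u_i=0$. Then $b_iE(u)=u_i^2=0$, so $E(u)\in\ell_i$ too. The real vector $z=E^r(u)$ therefore satisfies

$$z_k=0,\qquad 0=E^r_k(E(u))=E_k(z)=\beta(z_{k-1}^2+z_{k+1}^2).$$

So $z_{k-1}=z_k=z_{k+1}=0$. Real points are Zariski dense in $\ell_i\cap\{u_i=0\}$. Hence the finite map $E^r$ sends this space, of dimension at least $L-2$, into a space of dimension $L-3$. This is impossible. ∎

*Proof of the Proposition for $N=2$.* Put $H_i=H_{i,2}$. Since $F$ is even and $H_{i,-2}=-H_i$, it suffices to show that $F^m$ is generically injective on $\bigsqcup_iH_i$. Assume this for $m\geq0$, and put $V_i=F^m(H_i)$. Failure for $m+1$ means that $\sigma V_i=V_j$ for a sign matrix $\sigma\ne1$. For $m=0$ this says $b_j\sigma=b_i$, which contradicts Eq. (5) or, if $\sigma=-1$, the invertibility of $B$.

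Let $m\ge1$. Lifting gives a projective linear map between the closures of $H_i$ and $H_j$. It respects infinity, so it is an affine map $\tau:H_i\to H_j$ with

$$\sigma F^m=F^m\circ\tau\quad\text{on }H_i. \tag{8}$$

If $\sigma=-1$, applying $b_k$ gives $(F^{m-1}_k)^2+(F^{m-1}_k\circ\tau)^2=4$. Factoring the left side shows that every $F^{m-1}_k$ is constant on $H_i$, which is absurd. So $\sigma$ is non-scalar.

As $H_i$ and $H_j$ miss the origin, $\tau$ extends to a linear automorphism of $\mathbb C^L$ with $\tau\ell_i=\ell_j$. Insert $u/s+v$ into Eq. (8), where $u\in\ell_i$ and $v\in H_i$, and compare the orders $s^0$ and $s^1$ using Eq. (6). Since $H_i$ spans $\mathbb C^L$, we obtain

$$\sigma E^m(u)=E^m(\tau u),\qquad \sigma\,dE^m(u)=dE^m(\tau u)\,\tau\qquad(u\in\ell_i). \tag{9}$$

Consider the following restrictions to $\ell_i$:

$$h=E^m,\qquad J=dE^m,\qquad f_k=E^{m-1}_k,\qquad g_k=E^{m-1}_k\circ\tau.$$

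By Lemma 5, $f_k$ and $g_k$ are nonzero forms of degree $e=2^{m-1}$, and $\det J$ is a nonzero form of degree $L(2e-1)$. Eqs. (7) and (9) give

$$b_kh=f_k^2,\qquad b_k\sigma h=g_k^2,\qquad f_k\mid b_kJ,\qquad g_k\mid b_k\sigma J. \tag{10}$$

We distinguish the two cases of Lemma 2. Below, $v_\pi$ denotes the multiplicity of an irreducible factor $\pi$.

*Case 1: every row of $\Gamma$ has at least three nonzero entries.* Then any three of the $2L$ forms $b_k$, $b_k\sigma$ are independent. Indeed, after multiplying by $\sigma$ if necessary, a dependence would express some $b_j\sigma$ through at most two of the $b_k$.

Thus an irreducible $\pi$ divides at most two of the $2L$ polynomials $f_k,g_k$. Extending the corresponding linear forms to a basis, Eq. (10) shows that

$$v_\pi(\det J)\ge\sum_k\bigl(v_\pi(f_k)+v_\pi(g_k)\bigr).$$

Hence $L(2e-1)\ge2Le$, a contradiction.

*Case 2: $L\ge5$ and one of $\pm\sigma$ reverses a single site $p$.* Multiplying all $g_k$ by $\mathrm i$ if necessary, Eq. (10) gives

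$$(f_k+g_k)(f_k-g_k)=2B_{kp}\,h_p\qquad\text{for all }k.$$

Here $h_p\ne0$ by Lemma 5. For each irreducible factor $\pi$ of $h_p$, put

$$\mu_\pi=v_\pi(h_p)\deg\pi,\qquad \epsilon_k(\pi)=\frac{v_\pi(f_k+g_k)-v_\pi(f_k-g_k)}{v_\pi(h_p)}\in[-1,1].$$

The two factors $f_k\pm g_k$ have equal degree, so $\sum_\pi\mu_\pi\epsilon_k(\pi)=0$ for every $k$.

Take two such factors $\pi,\pi'$, possibly equal, and an irreducible component $Z$ of $\{\pi=\pi'=0\}\subset\ell_i$. Then $\dim Z\ge L-3$. At most two of the $f_k$ with $k\ne p$ vanish on $Z$. If three did, $E^{m-1}(Z)$ would be a whole coordinate subspace containing the $p$th axis. But $E_p$ vanishes on $E^{m-1}(Z)$, and it equals $\alpha\ne0$ at the $p$th unit vector.

If $f_k$ does not vanish on $Z$, exactly one of $f_k\pm g_k$ does, and so $\epsilon_k(\pi)=\epsilon_k(\pi')=\pm1$. It follows that

$$\sum_{k\ne p}\epsilon_k(\pi)\epsilon_k(\pi')\ge(L-3)-2\ge0,$$

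and the sum is positive for $\pi=\pi'$. Therefore

$$0=\sum_{k\ne p}\Bigl(\sum_\pi\mu_\pi\epsilon_k(\pi)\Bigr)^2=\sum_{\pi,\pi'}\mu_\pi\mu_{\pi'}\sum_{k\ne p}\epsilon_k(\pi)\epsilon_k(\pi')>0.$$

This contradiction proves the Proposition, and with it Theorem 1. ∎

### 3.5 Generalisation to other networks

The definitions of $G_n$ and $W_n$ apply to any real invertible $L\times L$ matrix $A$ in Eq. (2), with $\mathbb K$ containing its entries and $\cos(\pi/N)$.

**Theorem 2.** *Let $L\ge3$, and let $A$ be real and invertible.*

*(i) For odd $N$, one has $G_n=W_n$ for all $n$ if and only if $A^{-1}$ has no zero entry.*

*(ii) For even $N\ge4$, one has $G_n=W_n$ for all $n$ if $A^{-1}$ has no zero entry and no two of its rows are proportional after sign changes.*

*(iii) For $N=2$ and $A$ with nonnegative entries, one has $G_n=W_n$ for all $n$ if and only if $A^{-1}$ has no zero entry and no two of its rows agree after sign changes.*

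*Proof.* Necessity follows as in Theorem 1. Secs. 3.1–3.3 use only that $A$ is real, that $B$ has no zero entry, and Eq. (5). The latter holds under the hypotheses of (i) and (ii).

For (iii) we follow the induction of Sec. 3.4. The step $m=0$ is the hypothesis on the rows. For $m\ge1$, the map $\tau$ in Eq. (8) is unique and hence real. Every coordinate of $F^m$ is bounded below on $\mathbb R^L$. If $\sigma_k=-1$, Eq. (8) shows that $F^m_k$ is bounded on the real points of $H_i$, and so it is constant on $H_i$. This contradicts $\deg V_i=2^{m(L-1)}>1$. ∎

For example, let $C$ be the adjacency matrix of a connected graph on at least three vertices, and let $A=1+\varepsilon C$. For sites $i,j$ at distance $d$, the leading term of $B_{ij}$ is $(-\varepsilon)^d(C^d)_{ij}\ne0$. For small $\varepsilon>0$, each row of $B$ also has its unique largest entry on the diagonal. So Theorem 2 applies for every $N$, in particular to finite lattices of any dimension.

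## 4 Conclusions and Outlook

For the chain of Ref. [5] one has $\cos\theta=-1/a$. Theorem 1 gives $G_n=W_n$ for all $N$, $L$ and $n$ whenever $0<|a|<1$. The only rational cosines of rational multiples of $\pi$ are $0,\pm\frac12,\pm1$, so the same holds for every rational $a\notin\{0,\pm1,\pm2\}$. For diffusive coupling it holds for $0<a<\frac12$ and for every rational $a\notin\{0,\frac12,\frac23,1,2\}$. In all these cases the limit $n\to\infty$ is the profinite group $\varprojlim W_n$.

In particular, $G_n$ undergoes no cascade at the thresholds found in Ref. [5]. It changes once, when the coupling is switched on, and stays the same for $0<|a|<1$. For $N=2$, $L=3$, $n=3$ and $\mathbb K=\mathbb C$, it jumps from the uncoupled group $D_8^3$ of order $2^{12}$ to a group of order $2^{219}$.

If $\mathbb K$ is a number field and the chain is admissible, Hilbert's irreducibility theorem [14, Ch. 3] transfers the result to numerical final values. For each $n$, the zeros of $F^n(x)-t$ have Galois group exactly $W_n$ for all $t\in\mathbb K^L$ outside a thin set.

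We have not determined the smaller groups at the exceptional couplings. Nor have we determined the groups of particular fibres such as $t=0$, or of the one-variable sections plotted in Ref. [5]. These are natural next problems.
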